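\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Elementary Uniformity Testing for the Monomer-Dimer Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a known graph with $m$ edges and maximum degree at most $\Delta$.  Yang and Yoshida
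showed that $\widetilde O_\Delta(\sqrt m/\varepsilon^2)$ samples suffice to decide whether a
monomer-dimer distribution on $G$ is uniform or $\varepsilon$-far from uniform.  Their proof relies
on spectral independence, entropy factorization, and approximate counting.

We give a short proof that uses none of these tools.  It rests on two operations on matchings:
deleting an edge and swapping an alternating path or cycle.  The tester is a single inner product
compared with a threshold.  It takes $O(\Delta^{11/2}\sqrt m/\varepsilon^2)$ samples, so the
dependence on the degree drops from $\Delta^{O(\Delta^5)}$ to a polynomial.  We also give a short
proof of their $\Omega(\sqrt m/\varepsilon^2)$ lower bound at every edge density.
\end{abstract}

\section{Introduction}

Testing a distribution on $\{0,1\}^m$ takes exponentially many samples in general, but far fewer
when the distribution is known to be a graphical model~\cite{CDKS20,DDK18}.  Yang and
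Yoshida~\cite{YY26} established this phenomenon for a model with hard constraints, the
\emph{monomer-dimer model}~\cite{HL72}.  Here a graph $G=(V,E)$ with $m$ edges and a weight vector
$w\in\R_{>0}^E$ define the distribution
\[
D_w(M)\propto\prod_{e\in M}w_e
\]
on the set $\Mcal(G)$ of all matchings of $G$.  Write $U$ for the uniform distribution on
$\Mcal(G)$.  The problem is the following.
\begin{framed}
\noindent The graph $G$ is given and the weights $w$ are hidden.  Using independent samples from
$D_w$, decide between
\[
H_0:\ D_w=U
\qquad\text{and}\qquad
H_1:\ \TV(D_w,U)\ge\varepsilon .
\]
\end{framed}

The tester of~\cite{YY26} has three stages.  It approximately counts the matchings of $m+1$ graphs,
screens out weight vectors that leave $[1/2,2]^E$, and then evaluates a quadratic statistic.  The
mean of this statistic is controlled by approximate tensorization of entropy, and its variance by a
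Poincar\'e inequality.  Both inequalities are imported from the theory of spectral
independence~\cite{CG24,CLV23}.  We show that the last stage works by itself, and that it can be
analyzed from first principles.

\subsection{Our results}

\begin{theorem}[Bounded-degree tester]
\label{thm:main}
Let $\Delta\ge1$ be an integer and put $F_\Delta:=10200\,(\Delta+1)^{11/2}$.  Let $G$ have $m\ge1$
edges and maximum degree at most $\Delta$, and let $0<\varepsilon\le1$ and $0<\delta<1$.  Then
$H_0$ and $H_1$ can be distinguished, with error probability at most $\delta$, from at most
\[
F_\Delta\,\frac{\sqrt m\,\log(2/\delta)}{\varepsilon^2}
\]
samples.  The tester performs $O(m)$ arithmetic operations per sample.
\end{theorem}

The main theorem of Yang and Yoshida~\cite[Theorem~1.1]{YY26} gives a tester that runs in
polynomial time for fixed $\Delta$ and takes
$(C\Delta)^{C\Delta^5}\bigl(\log(4m/\delta)+\sqrt m\log(2/\delta)/\varepsilon^2\bigr)$ samples, for a
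universal constant $C$.  Since $F_\Delta\le(8\Delta)^8$, Theorem~\ref{thm:main} implies it.  We have
not tried to optimize the exponent $11/2$.

We also reprove the accompanying lower bound~\cite[Theorem~1.2]{YY26}.

\begin{theorem}[Lower bound for all densities]
\label{thm:lower}
There is an absolute constant $c_0>0$ with the following property.  For all positive integers $n,m$
with $n\le m\le n^2$, some graph with $\Theta(n)$ vertices and $\Theta(m)$ edges requires at least
$c_0\sqrt m/\varepsilon^2$ samples to distinguish $H_0$ from $H_1$ with probability $2/3$, for every
$0<\varepsilon\le1/32$.
\end{theorem}

\subsection{Technical overview}

\paragraph{Upper bound: deleting an edge and swapping a component.}
As in~\cite{YY26}, an edge $e$ scores $\xi_e=1$ if it belongs to the sampled matching, $\xi_e=-1$ if
it could be added to the matching, and $\xi_e=0$ otherwise.  The mean $\nu$ of the vector $\xi$
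vanishes under $U$.  The tester estimates $\|\nu\|_2^2$ by the inner product of two independent
sample averages of $\xi$.  We need to bound the variance of this estimate, and to show that
$\|\nu\|_2$ is large under $H_1$.

For the variance, we observe that $|\E[\xi_e\xi_f]|\le|\nu_e|$ whenever $e$ and $f$ are disjoint,
whatever the weights are.  Thus long-range correlations can be large only when the signal is large
too.  This observation replaces the Poincar\'e inequality, and with it the need for bounded
weights.

For the mean, draw $M\sim D_w$ and $N\sim U$ independently.  Swapping the two matchings along a
component of $M\sd N$ bounds $\TV(D_w,U)^2$ by $\sum_e(\log w_e)^2$ times the largest expected size
of the component through an edge.  That size is $O(\Delta)$ for every fixed $M$.  Indeed, deleting an
edge of $N$ cuts the component open, and the deleted edge can be recovered from the ends of the
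remaining path in at most $2\Delta$ ways.  This count replaces spectral independence and entropy
factorization.  A second deletion argument converts $\log w_e$ into $\nu_e$.

\paragraph{Lower bound: reducing to biased coins.}
We group the right vertices of a bipartite graph into pairs of twins, and give each left vertex a
hidden preference within each pair.  Up to a correction whose logarithm is fourth order on average,
a sample reveals these preferences only through independent biased coins.  This avoids the
expansion of the log-partition function and the martingale estimates used in~\cite{YY26}.

\subsection{Related work}

\paragraph{Testing structured distributions.}
The closest work is~\cite{YY26}.  The problem, the scores $\xi_e$, and the two-block inner product
all come from that paper.  Our Lemma~\ref{lem:availability} extends its availability bound for $U$
to arbitrary weights.  Our hard instances are a one-sided variant of its checkerboard construction,
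which in turn follows Paninski~\cite{Paninski08}.  Expressing the symmetrized KL divergence through
parameters and marginals is a device of Daskalakis, Dikkala, and Kamath~\cite{DDK18}.  Statistics
built from single-site changes also appear in discrete Stein tests~\cite{YLRN18}.

\paragraph{Alternating paths and perturbation bounds.}
Switching along the components of a symmetric difference is classical~\cite{JS89}.  Van den
Berg~\cite{vdB99} and van den Berg and Brouwer~\cite{vdBB00} applied it to two independent
monomer-dimer configurations.  It also underlies the local flipping coupling of Chen, Feng, Ju,
Miao, Yin, and Zhang~\cite{CFJMYZ25}, whose analysis likewise needs the flipped component to be
short.  Lin, Smith, and Zhao~\cite{LSZ26} bound the squared Hellinger distance between weighted
matching measures by a sum of squared local perturbations.  Lemma~\ref{lem:swap} is an inequality of
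that kind, and we claim only its short proof.

\paragraph{Functional inequalities for matchings.}
Much sharper versions of the tools imported in~\cite{YY26} are now available.  They include
log-Sobolev bounds with polynomial or logarithmic dependence on the degree~\cite{CFJMYZ25,MY26} and
degree-free spectral independence~\cite{CCZ26}.  These are substantial theorems, and we use none of
them.

\subsection{Organization}

Section~\ref{sec:prelim} records what happens when an edge is deleted.  Section~\ref{sec:upper}
proves Theorem~\ref{thm:main}.  Section~\ref{sec:lower}, which does not depend on it, proves
Theorem~\ref{thm:lower}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Setup}

Graphs are finite and simple, and logarithms are natural.  We use only textbook facts from
probability: the inequalities of Chebyshev, Hoeffding, and Jensen, the chain rule and data processing
for KL divergence, and Pinsker's inequality $2\,\TV(P,Q)^2\le\KL(P\|Q)$.

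In Sections~\ref{sec:prelim} and~\ref{sec:upper}, the graph $G$ has maximum degree at most $\Delta$,
the weights $w\in\R_{>0}^E$ are arbitrary, and $d:=\Delta+1$.  We write $M-e$ for
$M\setminus\{e\}$.  Define $\xi(M)\in\R^E$ by
\[
\xi_e(M):=
\begin{cases}
1&\text{if }e\in M,\\
-1&\text{if both endpoints of $e$ are unmatched in }M,\\
0&\text{otherwise,}
\end{cases}
\]
and set
\[
p_e:=D_w(\xi_e=1),\qquad q_e:=D_w(\xi_e=-1),\qquad \nu_e:=\E_{D_w}[\xi_e]=p_e-q_e .
\]

\subsection{Deleting one edge}

\begin{lemma}[Deletion identities]
\label{lem:deletion}
For every edge $e$,
\begin{equation}
\label{eq:deletion}
p_e=w_eq_e
\qquad\text{and}\qquad
\sum_{M\ni e}\bigl|D_w(M)-D_w(M-e)\bigr|=|\nu_e| .
\end{equation}
In particular, $\nu=0$ under $H_0$.  Moreover, if the edge $f$ shares no endpoint with $e$, then
\begin{equation}
\label{eq:pair}
\bigl|\E_{D_w}[\xi_e\xi_f]\bigr|\le|\nu_e| .
\end{equation}
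\end{lemma}

\begin{proof}
The map $M\mapsto M-e$ is a bijection from $\{\xi_e=1\}$ to $\{\xi_e=-1\}$, and
$D_w(M)=w_eD_w(M-e)$ for $M\ni e$.  Hence $p_e=w_eq_e$.  The differences $D_w(M)-D_w(M-e)$ sum to
$\nu_e$ and all have the sign of $w_e-1$, which proves~\eqref{eq:deletion}.  If $f$ is disjoint from
$e$, then deleting $e$ does not change $\xi_f$, so
\[
\E_{D_w}[\xi_e\xi_f]=\sum_{M\ni e}\bigl(D_w(M)-D_w(M-e)\bigr)\,\xi_f(M).
\]
Now~\eqref{eq:pair} follows from~\eqref{eq:deletion} and $|\xi_f|\le1$.
\end{proof}

\subsection{Edge availability under \texorpdfstring{$D_w$}{Dw}}

\begin{lemma}[Availability]
\label{lem:availability}
For every edge $e$, we have $q_e\ge d^{-2}-\|\nu\|_\infty$.
\end{lemma}

\begin{proof}
Put $\beta:=\|\nu\|_\infty$.  For a vertex $v$, let $R_v(M)$ be $M$ with its edge at $v$ deleted, if
there is one.  The map $R_v$ is at most $d$-to-one, and~\eqref{eq:deletion} gives
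\[
\sum_M\bigl|D_w(M)-D_w(R_v(M))\bigr|=\sum_{f\ni v}|\nu_f|\le\Delta\beta .
\]
Hence $D_w(\mathcal A)\le d\,D_w(R_v(\mathcal A))+\Delta\beta$ for every family $\mathcal A$ of
matchings.  For $e=uv$, every matching in $R_v(R_u(\Mcal(G)))$ has $\xi_e=-1$.  Applying the last
inequality twice, we get
\[
1\le d\,(d\,q_e+\Delta\beta)+\Delta\beta\le d^2(q_e+\beta).\qedhere
\]
\end{proof}

\section{Upper Bound}
\label{sec:upper}

\subsection{The mean of \texorpdfstring{$\xi$}{xi}}

The symmetric difference of two matchings $M$ and $N$ is a vertex-disjoint union of paths and cycles
whose edges alternate between $M$ and $N$.  We regard these components as sets of edges.  Let
$C_e=C_e(M,N)$ be the component containing $e$, with $C_e=\varnothing$ if $e\notin M\sd N$.

\begin{lemma}[Components are short]
\label{lem:short}
For every matching $M$ and every edge $e$, we have $\E_{N\sim U}|C_e(M,N)|\le4d$.
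\end{lemma}

\begin{proof}
Consider the pairs $(N,f)$ with $N\in\Mcal(G)$, $f\in C_e(M,N)\cap N$, and $f\ne e$.  Passing from
$N$ to $N-f$ removes $f$ from the symmetric difference.  So $C_e(M,N-f)$ is a path, and $f$ is
incident to one of its two end vertices.  Given $N-f$, there are therefore at most $2\Delta$ choices
for $f$.  It follows that there are at most $2\Delta\,|\Mcal(G)|$ pairs, and so
$\E|C_e\cap N|\le2\Delta+1$.  Since $C_e$ alternates, $|C_e|\le2|C_e\cap N|+1$.  Thus
$\E|C_e|\le4\Delta+3\le4d$.
\end{proof}

\begin{lemma}[Distance in terms of the weights]
\label{lem:swap}
With $\theta_e:=\log w_e$, we have $\TV(D_w,U)\le\sqrt d\,\|\theta\|_2$.
\end{lemma}

\begin{proof}
Write $\theta(A):=\sum_{e\in A}\theta_e$, and let $M\sim D_w$ and $N\sim U$ be independent.  The
function $\log(D_w/U)$ equals $\theta(\cdot)$ up to an additive constant, so Pinsker's inequality
gives
\[
4\,\TV(D_w,U)^2\le\KL(D_w\|U)+\KL(U\|D_w)=\E[\theta(M)-\theta(N)]=\sum_C\E[h_C\one_{\Omega_C}].
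\]
Here $C$ ranges over the paths and cycles of $G$, $\Omega_C$ is the event that $C$ is a component of
$M\sd N$, and $h_C:=\theta(M\cap C)-\theta(N\cap C)$.

The swap $(M,N)\mapsto(M\sd C,N\sd C)$ splits $\Omega_C$ into pairs of outcomes.  It negates $h_C$
and multiplies the probability of the outcome by $\exp(-h_C)$.  If one outcome in a pair has
probability $\pi$ and $h_C=h$, then the pair contributes
\[
h\,\pi(1-e^{-h})=h\tanh(h/2)\cdot\pi(1+e^{-h})\le\tfrac12h^2\cdot\pi(1+e^{-h})
\]
to $\E[h_C\one_{\Omega_C}]$.  Hence $\E[h_C\one_{\Omega_C}]\le\frac12\E[h_C^2\one_{\Omega_C}]$.  By
Cauchy--Schwarz, $h_C^2\le|C|\sum_{e\in C}\theta_e^2$ on $\Omega_C$.  Summing over $C$ and applying
Lemma~\ref{lem:short} conditionally on $M$, we obtain
\[
4\,\TV(D_w,U)^2\le\frac12\sum_{e\in E}\theta_e^2\,\E|C_e|\le2d\,\|\theta\|_2^2 .\qedhere
\]
\end{proof}

\begin{proposition}[Distance in terms of the mean]
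\label{prop:mean}
We have $\TV(D_w,U)\le3d^{5/2}\|\nu\|_2$.
\end{proposition}

\begin{proof}
If $\|\nu\|_\infty\ge1/(3d^2)$, the right-hand side is at least $1$.  Otherwise
Lemma~\ref{lem:availability} gives $q_e\ge2/(3d^2)$, and so $p_e=q_e+\nu_e\ge1/(3d^2)$, for every
edge $e$.  Then
\[
|\theta_e|=|\log p_e-\log q_e|\le3d^2\,|p_e-q_e|=3d^2|\nu_e|,
\]
and Lemma~\ref{lem:swap} finishes the proof.
\end{proof}

\subsection{The quadratic statistic}

Draw $2s$ independent samples from $D_w$.  Let $\bar\xi^{(1)}$ and $\bar\xi^{(2)}$ be the averages of
$\xi$ over the first $s$ and the last $s$ samples, and put
$S:=\langle\bar\xi^{(1)},\bar\xi^{(2)}\rangle$.

\begin{lemma}[Moments of $S$]
\label{lem:variance}
We have $\E[S]=\|\nu\|_2^2$ and
\[
\Var(S)\le\kappa^2+2\kappa\|\nu\|_2^2,
\qquad\text{where}\quad
\kappa:=\frac{\sqrt{m\,(2\Delta+\|\nu\|_2^2)}}{s}.
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be the covariance matrix of $\xi$, and let $K:=\E[\xi\xi^\top]=\Sigma+\nu\nu^\top$.  Row
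$e$ of $K$ has at most $2\Delta$ entries indexed by edges that meet $e$, each of absolute value at
most $1$.  By~\eqref{eq:pair}, its other entries have absolute value at most $|\nu_e|$.  Since
$\Sigma$ is positive semidefinite,
\[
\|\Sigma\|_\F^2\le\|\Sigma\|_\F^2+2\nu^\top\Sigma\nu+\|\nu\|_2^4=\|K\|_\F^2
\le\sum_{e\in E}(2\Delta+m\nu_e^2)=(s\kappa)^2 .
\]
The two averages are independent, each with mean $\nu$ and covariance $\Sigma/s$.  Therefore
$\E[S]=\|\nu\|_2^2$ and
\[
\Var(S)=\mathrm{tr}\bigl((\Sigma/s+\nu\nu^\top)^2\bigr)-\|\nu\|_2^4
=\frac{\|\Sigma\|_\F^2}{s^2}+\frac{2\nu^\top\Sigma\nu}{s}
\le\kappa^2+2\kappa\|\nu\|_2^2 .\qedhere
\]
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
\rho:=\frac{\varepsilon}{3d^{5/2}}\le1,
\qquad
s:=\left\lceil\frac{40\sqrt{2dm}}{\rho^2}\right\rceil,
\qquad
L:=\lceil8\log(2/\delta)\rceil .
\]
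One round of the tester computes $S$ from $2s$ fresh samples and votes for $H_1$ if and only if
$S>\rho^2/2$.  The tester returns the majority vote of $L$ rounds, breaking ties arbitrarily.

Let $R:=\max\{\rho,\|\nu\|_2\}$.  Since $R/\rho\ge\max\{1,\|\nu\|_2\}$, we have
$2\Delta+\|\nu\|_2^2\le2d\,(R/\rho)^4$, and so $\kappa\le R^2/40$.  Lemma~\ref{lem:variance} gives
$\Var(S)\le(\frac1{1600}+\frac1{20})R^4\le R^4/16$.  By Chebyshev's inequality, with probability at
least $3/4$,
\[
\bigl|S-\|\nu\|_2^2\bigr|<R^2/2 .
\]
Under $H_0$ we have $\nu=0$ and $R=\rho$, so this event implies $S<\rho^2/2$.  Under $H_1$,
Proposition~\ref{prop:mean} gives $R=\|\nu\|_2\ge\rho$, so it implies $S>\rho^2/2$.  Each vote is
thus correct with probability at least $3/4$.  By Hoeffding's inequality, the majority is wrong with
probability at most $\exp(-L/8)\le\delta$.

Finally, $s\le510\,d^{11/2}\sqrt m/\varepsilon^2$ and $L\le10\log(2/\delta)$, so the $2sL$ samples
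are within the stated bound.  Given a sample $M$, we compute $\xi(M)$ in $O(m)$ operations by marking
the matched vertices and scanning the edges.
\end{proof}

\section{Lower Bound}
\label{sec:lower}

\subsection{Proof setup}

Fix integers $a,t\ge1$, and let $G$ consist of $t$ disjoint copies of $K_{a,4a}$.  It has
$\ell:=ta$ left vertices, which we order arbitrarily, $5\ell$ vertices in total, and $4a\ell$ edges.
In each copy, split the right vertices into $2a$ pairs $v=\{v^{+1},v^{-1}\}$.  Fix
$0<\gamma\le1/(2\sqrt\ell)$.  Choose a sign $\sigma_{uv}\in\{\pm1\}$ for each left vertex $u$ and
each pair $v$ in the same copy, and let $D_\sigma$ be the monomer-dimer distribution with weights
\[
w_{uv^b}:=1+\gamma\,b\,\sigma_{uv}\qquad(b=\pm1).
\]

We describe a matching $M$ in two steps.  Its \emph{shadow} is $J=(J_v)_v$, where $J_v$ is the set of
left vertices matched into the pair $v$; thus $|J_v|\le2$.  For each $v$ with $J_v\ne\varnothing$,
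the \emph{orientation} $b_v\in\{\pm1\}$ records that the first vertex of $J_v$ is matched to
$v^{b_v}$.  Given a shadow, every choice of orientations yields exactly one matching.

Put $\gamma':=2\gamma/(1+\gamma^2)$, so that $\gamma\le\gamma'\le2\gamma\le1$.  For signs
$b,\alpha,\alpha'$, checking the cases $\alpha'=\pm\alpha$ shows that
\[
(1+\gamma b\alpha)(1-\gamma b\alpha')
=(1-\gamma^2\alpha\alpha')\Bigl(1+b\,\gamma'\,\frac{\alpha-\alpha'}2\Bigr).
\]
Consequently,
\begin{equation}
\label{eq:factor}
\prod_{e\in M}w_e=W_\sigma(J)\prod_{v:\,J_v\ne\varnothing}(1+b_v\mu_v),
\qquad
W_\sigma(J):=\prod_{v:\,J_v=\{u,u'\}}(1-\gamma^2\sigma_{uv}\sigma_{u'v}),
\end{equation}
where the last product is over the pairs with $|J_v|=2$, and
\[
\mu_v:=
\begin{cases}
\gamma\,\sigma_{uv}&\text{if }J_v=\{u\},\\
\gamma'(\sigma_{uv}-\sigma_{u'v})/2&\text{if }J_v=\{u,u'\}\text{ with }u<u'.
\end{cases}
\]
So, given $J$, the orientations are independent with means $\mu_v$ under $D_\sigma$.  Under $U$ they
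are independent and fair.

\subsection{Each perturbation is far from uniform}

\begin{lemma}
\label{lem:far}
For every $\sigma$, we have $\TV(D_\sigma,U)\ge\gamma\sqrt\ell/16$.
\end{lemma}

\begin{proof}
Let $r\le\ell$ be the number of pairs with $|J_v|=1$.  We first show that
$\E_{D_\sigma}[r]\ge\ell/2$.  Fix a left vertex $u$ and condition on the part of $M$ not incident to
$u$.  At least $a+1$ pairs in its copy are untouched, and each offers $u$ two edges of total weight
$2$.  The other options for $u$ are to stay unmatched, with weight $1$, or to join one of at most
$a-1$ half-used pairs, with weight at most $2$ each.  So $u$ is alone in a pair with probability at
least $1/2$.

Now let $T:=\sum_{v:\,J_v=\{u\}}b_v\sigma_{uv}$ and $x:=1/\sqrt\ell$.  Given $J$, the variable $T$ is
a sum of $r$ independent signs, each with mean $0$ under $U$ and mean $\gamma$ under $D_\sigma$.
Hence $\E_U[\sin(xT)]=0$, while
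\[
\E_{D_\sigma}[\sin(xT)\mid J]=\operatorname{Im}\,(\cos x+\mathrm i\gamma\sin x)^r .
\]
This $r$th power has modulus at least $(\cos x)^\ell\ge(1-x^2/2)^\ell\ge1/2$.  Its argument is
$r\varphi$, where $\varphi:=\arctan(\gamma\tan x)$.  By convexity,
$\tan(\gamma x)\le\gamma\tan x\le2\gamma x$, so $\gamma x\le\varphi\le2\gamma x$.  In particular
$r\varphi\le2\gamma\sqrt\ell\le1$, and so $\sin(r\varphi)\ge r\varphi/2\ge r\gamma x/2$.  Since
$|\sin|\le1$,
\[
2\,\TV(D_\sigma,U)\ge\E_{D_\sigma}[\sin(xT)]\ge\frac{\gamma x}{4}\,\E_{D_\sigma}[r]
\ge\frac{\gamma\sqrt\ell}{8}.\qedhere
\]
\end{proof}

\subsection{The mixture is close to uniform}

\begin{lemma}
\label{lem:mixture}
For uniformly random $\sigma$ and every integer $k\ge1$,
\[
\TV\bigl(\E_\sigma D_\sigma^{\otimes k},\,U^{\otimes k}\bigr)\le3\gamma^2\sqrt{k\ell+k^2\ell/a}.
\]
\end{lemma}

\begin{proof}
Let $P_\sigma$ be the distribution that draws $J$ as $U$ does, and then draws independent
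orientations with means $\mu_v$.  We compare both sides with $\E_\sigma P_\sigma^{\otimes k}$.

\medskip\noindent\emph{Step 1: removing the factor $W_\sigma$.}
By~\eqref{eq:factor}, $D_\sigma=P_\sigma W_\sigma/\E_U[W_\sigma]$.  Hence
\[
\KL(P_\sigma\|D_\sigma)=\log\E_U[W_\sigma]-\E_U[\log W_\sigma].
\]
For each fixed $J$, the factors of $W_\sigma(J)$ involve disjoint signs, so
$\E_\sigma W_\sigma(J)=1$.  By Jensen's inequality, the first term is nonpositive on average over
$\sigma$.  There are at most $\ell/2$ factors, and each contributes
$-\frac12\log(1-\gamma^4)\le\gamma^4$ to $-\E_\sigma\log W_\sigma(J)$.  Thus
$\E_\sigma\KL(P_\sigma\|D_\sigma)\le\ell\gamma^4/2$.  Convexity and Pinsker's inequality give
\begin{equation}
\label{eq:step1}
\TV\bigl(\E_\sigma P_\sigma^{\otimes k},\,\E_\sigma D_\sigma^{\otimes k}\bigr)
\le\tfrac12\gamma^2\sqrt{k\ell}.
\end{equation}

\medskip\noindent\emph{Step 2: simulating $P_\sigma$ with coins.}
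Draw $k$ independent shadows as under $U$.  For each shadow and each $(u,v)$ with $u\in J_v$, flip a
fresh $\pm1$ coin $z_{uv}$ with mean $\gamma'\sigma_{uv}$.  If $J_v=\{u,u'\}$ with $u<u'$, let $b_v$
be $z_{uv}$ or $-z_{u'v}$ with equal probability.  If $J_v=\{u\}$, let $b_v$ be $z_{uv}$ with
probability $\gamma/\gamma'$, and a fair sign otherwise.  This procedure outputs
$P_\sigma^{\otimes k}$.  Run with fair coins instead, it outputs $U^{\otimes k}$.

Let $n_{uv}$ be the number of coins flipped for $(u,v)$, and condition on the shadows.  When $\sigma$
is random, these blocks of coins are independent of one another.  The likelihood ratio $\Lambda$ of
one block against fair coins has second moment, under fair coins,
\[
\E[\Lambda^2]=\tfrac12(1+\gamma'^2)^{n_{uv}}+\tfrac12(1-\gamma'^2)^{n_{uv}}
\le\cosh(\gamma'^2n_{uv})\le\exp(8\gamma^4n_{uv}^2).
\]
By Jensen's inequality, the KL divergence of the block from fair coins is at most
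$\log\E[\Lambda^2]\le8\gamma^4n_{uv}^2$.  There are $2a\ell$ indices $(u,v)$.  By symmetry among the
$2a$ pairs of a copy, $n_{uv}$ is binomial with $k$ trials and success probability at most $1/(2a)$.
Data processing and the chain rule now give
\begin{equation}
\label{eq:step2}
\KL\bigl(\E_\sigma P_\sigma^{\otimes k}\,\big\|\,U^{\otimes k}\bigr)
\le8\gamma^4\sum_{u,v}\E[n_{uv}^2]
\le8\gamma^4\Bigl(k\ell+\frac{k^2\ell}{2a}\Bigr).
\end{equation}
The lemma follows by applying Pinsker's inequality to~\eqref{eq:step2} and adding~\eqref{eq:step1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $a:=\lfloor m/n\rfloor\in[1,n]$ and $t:=\lceil n/a\rceil$.  Then $n\le\ell\le2n$ and
$m/2\le a\ell\le2m$, so $G$ has $\Theta(n)$ vertices and $\Theta(m)$ edges.  Put
$\gamma:=16\varepsilon/\sqrt\ell$, which is at most $1/(2\sqrt\ell)$ because $\varepsilon\le1/32$.
By Lemma~\ref{lem:far}, every $D_\sigma$ satisfies $H_1$.  A tester that succeeds with probability
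$2/3$ from $k$ samples therefore forces
$\TV(\E_\sigma D_\sigma^{\otimes k},U^{\otimes k})\ge1/3$.

Suppose that $k\le c\sqrt{a\ell}/\varepsilon^2$.  Since $a\le\ell$, Lemma~\ref{lem:mixture} bounds
this distance by
\[
768\sqrt{\frac{k\varepsilon^4}{\ell}+\frac{k^2\varepsilon^4}{a\ell}}\le768\sqrt{c+c^2},
\]
which is less than $1/3$ for a small enough absolute constant $c>0$.  The theorem follows with
$c_0:=c/\sqrt2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{vdB99}
J.~van~den Berg.
\newblock On the absence of phase transition in the monomer-dimer model.
\newblock In {\em Perplexing Problems in Probability}, pages 185--195. Birkh\"auser, 1999.

\bibitem{vdBB00}
J.~van~den Berg and R.~Brouwer.
\newblock Random sampling for the monomer-dimer model on a lattice.
\newblock {\em Journal of Mathematical Physics}, 41(3):1585--1597, 2000.

\bibitem{CDKS20}
Cl\'ement~L. Canonne, Ilias Diakonikolas, Daniel~M. Kane, and Alistair Stewart.
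\newblock Testing Bayesian networks.
\newblock {\em IEEE Transactions on Information Theory}, 66(5):3132--3170, 2020.

\bibitem{CCZ26}
Xiaoyu Chen, Zejia Chen, and Xinyuan Zhang.
\newblock Degree-free spectral independence for log-concave Holant measures, 2026.
\newblock arXiv:2609.18835.

\bibitem{CFJMYZ25}
Xiaoyu Chen, Weiming Feng, Zhe Ju, Tianshun Miao, Yitong Yin, and Xinyuan Zhang.
\newblock Faster mixing of the Jerrum-Sinclair chain, 2025.
\newblock arXiv:2504.02740.

\bibitem{CG24}
Zongchen Chen and Yuzhou Gu.
\newblock Fast sampling of $b$-matchings and $b$-edge covers.
\newblock In {\em Proceedings of SODA}, pages 4972--4987, 2024.

\bibitem{CLV23}
Zongchen Chen, Kuikui Liu, and Eric Vigoda.
\newblock Optimal mixing of Glauber dynamics: Entropy factorization via high-dimensional expansion.
\newblock {\em SIAM Journal on Computing}, pages STOC21-104--STOC21-153, 2023.

\bibitem{DDK18}
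Constantinos Daskalakis, Nishanth Dikkala, and Gautam Kamath.
\newblock Testing Ising models.
\newblock In {\em Proceedings of SODA}, pages 1989--2007, 2018.

\bibitem{HL72}
Ole~J. Heilmann and Elliott~H. Lieb.
\newblock Theory of monomer-dimer systems.
\newblock {\em Communications in Mathematical Physics}, 25:190--232, 1972.

\bibitem{JS89}
Mark Jerrum and Alistair Sinclair.
\newblock Approximating the permanent.
\newblock {\em SIAM Journal on Computing}, 18(6):1149--1178, 1989.

\bibitem{LSZ26}
Na~Lin, Aaron Smith, and Yiqiang~Q. Zhao.
\newblock Second-order perturbation bounds for Gibbs samplers under strong spatial mixing, 2026.
\newblock arXiv:2609.13495.

\bibitem{MY26}
Tianshun Miao and Yitong Yin.
\newblock Sampling matchings in near-linear time, 2026.
\newblock arXiv:2609.21936.

\bibitem{Paninski08}
Liam Paninski.
\newblock A coincidence-based test for uniformity given very sparsely sampled discrete data.
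\newblock {\em IEEE Transactions on Information Theory}, 54(10):4750--4755, 2008.

\bibitem{YLRN18}
Jiasen Yang, Qiang Liu, Vinayak Rao, and Jennifer Neville.
\newblock Goodness-of-fit testing for discrete distributions via Stein discrepancy.
\newblock In {\em Proceedings of ICML}, 2018.

\bibitem{YY26}
Joy~Qiping Yang and Yuichi Yoshida.
\newblock Uniformity testing for the monomer-dimer model, 2026.
\newblock arXiv:2610.36630.

\end{thebibliography}

\end{document}
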